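\documentclass{article}
\usepackage{amssymb, amsmath, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof that a knot bounding a grope of class $n$ is
$\lceil \frac{n}{2}\rceil$-trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conant proved that invariants of type $\lceil \frac{n}{2}\rceil$ do not
distinguish the boundary of an embedded grope of class $n$ from the unknot.
We give a short elementary proof, valid for stages of any genus and for
invariants with values in any abelian group. It rests on two observations:
a crossing change involves at most two handles of the thickened grope, and
a weight system is a trace.
\end{abstract}

\section{Introduction}

\subsection{Finite type invariants}
Knots are oriented and lie in $\R^3$, and all embeddings are tame. A knot
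invariant $\nu$ with values in an abelian group $A$ extends to singular knots
by the rule $\nu(K_\times)=\nu(K_+)-\nu(K_-)$. It has \emph{type $d$} if it
vanishes whenever there are more than $d$ double points. A knot is
\emph{$d$-trivial} if every type $d$ invariant, for every $A$, takes the same
value on it as on the unknot. Such a knot is zero in Gusarov's group
$\mathcal G_d$, whose elements are separated by the additive invariants of
type $d$ [G, NS].

We quote two classical facts about knots.
\begin{itemize}
\item[(W)] The value of a type $d$ invariant on a knot with $d$ double points
depends only on the chord diagram. This value, the \emph{weight} of the
diagram, is zero if the two ends of some chord are adjacent on the circle
[BL, BN].
\item[(D)] If a parallel of a knot is null-homotopic in the complement of the
knot, then the knot is trivial. This is the standard consequence of Dehn's
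lemma [P].
\end{itemize}

\subsection{Gropes}
A circle is a grope of class $1$. It is its own boundary and its only
\emph{tip}. Any other grope $G$ is built recursively, starting from a compact
connected oriented surface of positive genus with one boundary circle
$\partial G$, called the \emph{bottom stage}. Choose a symplectic basis of this
surface, that is, simple closed curves $\alpha_i,\beta_i$, one pair for each
unit of genus, which are disjoint except that $\alpha_i$ crosses its
\emph{dual} $\beta_i$ once. Identify $\alpha_i$ and $\beta_i$ with the
boundaries of gropes $A_i$ and $B_i$ already built, and set
\[
{\rm class}(G)=\min_i\,\{{\rm class}(A_i)+{\rm class}(B_i)\}.
\]
The \emph{stages} of $G$ are all the surfaces used. Its tips are the tips of
the $A_i$ and $B_i$, in other words the basis curves to which no surface has
been glued.

\subsection{The result and the idea of the proof}
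Conant's theorem [C1] says that the boundary of an embedded grope of class $n$
is $d$-trivial for $d=\lceil\frac n2\rceil$. To prove it we thicken the grope
to a handlebody with one handle for each tip. We then consider alternating
sums of an invariant over $k$ twists, each involving at most two handles, and
take a nonzero sum with $k$ as large as possible. By maximality, further twists
do not change this sum, so all the uninvolved handles can be pulled into a
trivial position. If $2k<n$, this unknots every knot in the sum. Hence
$k\geq d$. But the sum vanishes for $k>d$ because the invariant has type $d$,
and for $k=d$ it is the trace of a product of commutators, which vanishes by a
short calculation.

\subsection{The work of Conant and Teichner}
The proof in [C1] sorts the handles into groups and records their crossings in
a decorated graph. It reduces to a bottom stage of genus one, and then reaches
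the exact bound by a case analysis using the in/out trick, a move which for
Seifert surfaces is credited there to Teichner. None of these steps is needed
here. That paper also shows, as a separate theorem which we do not revisit,
that the bound cannot be raised.

Conant later found shorter arguments for weaker conclusions. In [C2] he obtains
the bound $\lfloor\frac{n-1}{2}\rfloor$, for the more general relation of grope
cobordism, using the clasper description of gropes of Conant and Teichner
[CT]. In [C3] he treats rational invariants and gropes of even class with genus
one stages, using claspers and the rational lift of the Kontsevich integral.
We know of no earlier proof of the full statement by a method other than that
of [C1].

Several of our ingredients are borrowed. From [C1] come the handlebody, the
crossing changes and twists of its handles, and the principle that enough
trivial tips unknot the boundary. Spines and pushing annuli appear in [CT].
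Alternating sums over groups of crossing changes are due to Gusarov [G], and
Kalfagianni and Lin [KL] first related them to gropes. Expanding a move on
parallel strands into singular knots is the usual cabling calculation, as in
[Ku], and the Magnus expansion is a familiar tool in finite type theory [MW].
What we add is the maximality argument in this setting, and the trace
calculation that replaces the in/out trick. The latter plays a role like that
of the vanishing of one-legged diagrams in [C3].

\subsection{Synopsis}
Section 2 places the grope in a handlebody. Section 3 defines the alternating
sums and deals with fewer than $d$ twists. Section 4 deals with $d$ or more.
Section 5 puts the two together.

\section{Standard position}

\subsection{Maps of gropes}
Write $\Gamma_1\supset\Gamma_2\supset\cdots$ for the lower central series of a
group, and recall that $[\Gamma_s,\Gamma_t]\subset\Gamma_{s+t}$ [MKS].

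\begin{lemma}\label{maps}
Let $f$ be a map from a grope $G$ of class $n$ to a path connected space $Y$.
\begin{itemize}
\item[(a)] The loop $f|_{\partial G}$ lies in $\Gamma_n\pi_1(Y)$.
\item[(b)] If fewer than $n$ tips map to essential loops, then
$f|_{\partial G}$ is null-homotopic.
\end{itemize}
\end{lemma}

\noindent\emph{[Proof]}
Both claims are clear for a circle. Otherwise, $f|_{\partial G}$ is a product
of commutators $[a_i,b_i]$, where $a_i$ and $b_i$ are freely homotopic to the
images of $\alpha_i$ and $\beta_i$. Let $s_i$ and $t_i$ be the classes of $A_i$
and $B_i$, so that $s_i+t_i\geq n$. By induction $a_i\in\Gamma_{s_i}$ and
$b_i\in\Gamma_{t_i}$, which gives (a). In case (b), for each $i$ either $A_i$
has fewer than $s_i$ essential tips or $B_i$ has fewer than $t_i$. By induction
$a_i=1$ or $b_i=1$, so every commutator is trivial. $\Box$

\subsection{The handlebody}

\begin{lemma}\label{position}
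Let $G\subset\R^3$ be a grope of class at least $2$, with boundary $K$ and tips
$v_1,\dots,v_r$. After an isotopy, $G$ lies in the interior of a handlebody $H$,
made of a ball $B$ and $1$-handles $h_1,\dots,h_r$, and there are disjoint
curves $\ell_1,\dots,\ell_r$ on $\partial H$ such that
\begin{itemize}
\item[(a)] $\ell_j$ consists of an arc running once along $h_j$ and an arc
$\eta_j\subset\partial B$;
\item[(b)] $v_j$ is freely homotopic to $\ell_j$ in $H\setminus K$.
\end{itemize}
\end{lemma}

\noindent\emph{[Proof]}
Give each stage a base point on its boundary. For the bottom stage take any
point of $K$, and for a higher stage take the point where its boundary crosses
the dual curve. In each stage, join the base point to the points
$\alpha_i\cap\beta_i$ by arcs whose interiors miss the boundary, the basis
curves and each other. These arcs and the basis curves form a \emph{spine} of
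the stage. The arcs of all the stages together form a tree $T$, which meets
each tip in one point. Put $\Theta=T\cup v_1\cup\dots\cup v_r$.

Push each tip $v_j$ slightly off its stage, sweeping out an annulus $E_j$. If a
surface is glued to the dual curve, it leaves the stage on one side, and we
push to the other side. If the dual curve is also a tip, we push the two to
opposite sides. Then $E_j\cap G=v_j$, and distinct annuli meet only in points of
$\Theta$. Write $E=\bigcup E_j$.

Let $H$ be a thin regular neighborhood of $\Theta$, meeting each $E_j$ in a
collar of $v_j$. It consists of a ball $B$ around $T$ and a handle $h_j$ around
the rest of each $v_j$. The curves $\ell_j=E_j\cap\partial H$ satisfy (a). It
remains to move $G$ into ${\rm int}\,H$ by an ambient isotopy fixing
$\Theta\cup E$. For then $K$ still misses $E$, and the annuli $E_j\cap H$
give (b).

The part of a stage outside a regular neighborhood of its spine is a disk
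meeting the boundary in an arc. Pushing that arc across the disk shrinks the
stage into any prescribed neighborhood of the spine. This extends to an ambient
isotopy supported near the disk, so it can be made to fix any given closed set
that meets the stage only in its spine.

List the stages as $\Sigma_1,\dots,\Sigma_s$, each before those glued onto it,
and put $G_i=\Theta\cup\Sigma_i\cup\dots\cup\Sigma_s$. Thus $G_1=G$ and
$G_{s+1}=\Theta\subset{\rm int}\,H$. Suppose that an isotopy fixing
$\Theta\cup E$ ends in a homeomorphism $f$ with
$f(G_{i+1})\subset{\rm int}\,H$. Both $G_{i+1}$ and $G_{i+1}\cup E$ meet
$\Sigma_i$ exactly in its spine. So we can shrink $\Sigma_i$ into
$f^{-1}({\rm int}\,H)$ while fixing $G_{i+1}\cup E$. Following this by $f$
carries $G_i$ into ${\rm int}\,H$. Downward induction on $i$ finishes the
proof. $\Box$

\section{Twists and two moves on the handlebody}

From now on we fix $n\geq2$, put $d=\lceil\frac n2\rceil$, and fix a type $d$
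invariant $\nu$. Subtracting a constant, we assume that $\nu$ vanishes on the
unknot.

\subsection{Schemes of twists}
Let $D\subset\R^3$ be a disk with a thin collar $D\times[0,1]$. The \emph{twist
along $D$} rotates $D\times\{u\}$ through the angle $\pm2\pi u$ and is the
identity outside the collar. It can be applied to any compact set missing
$\partial D$, and it puts a full twist in whatever passes through $D$. We regard
the sign, or handedness, as part of the data of $D$. Twists along disjoint
disks commute.

\begin{definition}
A \emph{scheme} for a knot $L$ is a finite set $S$ of disjoint disks whose
boundaries miss $L$. For $\sigma\subset S$, let $L_\sigma$ be the result of
twisting $L$ along the disks in $\sigma$, and put
\[
[L;S]=\sum_{\sigma\subset S}(-1)^{|\sigma|}\,\nu(L_\sigma).
\]
\end{definition}

Thus $[L;\emptyset]=\nu(L)$. If $S\cup\{D\}$ is a scheme and $D\notin S$, then
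\begin{equation}\label{difference}
[L;S\cup\{D\}]=[L;S]-[L_{\{D\}};S].
\end{equation}

\subsection{The two moves}
Let $G$ be a grope of class $n$ with boundary $K$, placed in a handlebody $H$
as in Lemma \ref{position}.

\begin{definition}
A \emph{position} is an embedding $e\colon H\to\R^3$ which is the identity on
$B$. A scheme $S$ is \emph{admissible} for $e$ if each of its disks misses $B$
and meets $e(H)$ in at most two cross sections of handles, these lying in the
interior of the disk.
\end{definition}

Given $S$ admissible for $e$, there are two ways to change $e$ while keeping
$S$ admissible.
\begin{itemize}
\item[I.] Isotope $e$ through positions for which $S$ is admissible.
\item[II.] Compose $e$ with the twist along a new disk $D$ such that
$S\cup\{D\}$ is admissible for $e$.
\end{itemize}
Move I changes each knot $e(K)_\sigma$ only by an isotopy.

\begin{lemma}\label{few}
Suppose that $S$ is admissible for $e$ and that $2|S|<n$. Then finitely many
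moves I and II change $e$ to a position $e'$ such that $e'(K)_\sigma$ is
unknotted for every $\sigma\subset S$.
\end{lemma}

\noindent\emph{[Proof]}
Call a handle \emph{free} if it misses the disks of $S$. Fewer than $n$ handles
fail to be free. By move I we may treat all handles as thin tubes around their
cores.

The complement of $B$ and the disks of $S$ is simply connected. Within it we
can therefore homotope the core of each free handle $h_j$, keeping its ends
fixed, to an arc running parallel to $\eta_j$ just outside $B$. A generic such
homotopy is an isotopy except at finitely many moments, when a core passes
through itself or through another core. Each passage is effected by a twist
along a small disk pierced by the two strands involved, which is a move II.
(This also twists the two tubes about their cores, which does no harm.)

Now each free handle $h_j$ is separated from $\eta_j$ by a thin strip. Twisting
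along small disks that meet only $h_j$, we remove the winding of $\ell_j$
around $h_j$ relative to this strip. In the resulting position $e'$, the curve
$e'(\ell_j)$ bounds the strip. So it bounds a disk $\Delta_j$ which misses both
$e'(K)$ and the disks of $S$.

Fix $\sigma\subset S$, and let $f$ be $e'$ followed by the twists in $\sigma$,
so that $f(K)=e'(K)_\sigma$. These twists take place away from the $\Delta_j$.
Hence, for each free $h_j$, the curve $f(\ell_j)$ is null-homotopic in
$\R^3\setminus f(K)$, and by Lemma \ref{position}(b) so is $f(v_j)$. Remove from
$G$ a thin open collar of $K$. What remains is a grope of class $n$, which $f$
maps into $\R^3\setminus f(K)$ with fewer than $n$ essential tips. Its boundary
maps to a parallel of $f(K)$, and this parallel is null-homotopic by Lemma
\ref{maps}(b). By (D), $f(K)$ is unknotted. $\Box$

\section{The trace calculation}

\subsection{A formula for the alternating sum}
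Let $S=\{D_1,\dots,D_k\}$ be a scheme for a knot $L$. Orient the disks and make
$L$ transverse to them. Travel once around $L$, and at each point
$P\in L\cap D_i$ write down $z_i^{\epsilon(P)}$, where $\epsilon(P)=\pm1$ is the
sign of the intersection. This gives a word $w$ in the free group $F$ on
$z_1,\dots,z_k$. The same rule, applied to arbitrary loops, defines a
homomorphism
\begin{equation}\label{reading}
\pi_1\Big(\R^3\setminus\bigcup_i\partial D_i\Big)\longrightarrow F .
\end{equation}

Suppose that $k=d$. Let $R$ be the ring of integer polynomials in noncommuting
variables $X_1,\dots,X_d$, modulo all monomials of degree greater than $2d$. Let
$I$ be the ideal generated by the variables. The \emph{Magnus expansion} is the
homomorphism $\mu$ from $F$ to the units of $R$ given by
\[
\mu(z_i)=1+X_i,\qquad \mu(z_i^{-1})=1-X_i+X_i^2-\cdots .
\]
A monomial containing each variable exactly twice determines a chord diagram:
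write its letters in order around a circle and join equal letters. Define an
additive map $\tau\colon R\to A$ by sending each such monomial to the weight of
its diagram under $\nu$, and all other monomials to zero. Rotating the circle
does not change the diagram, so $\tau$ is a \emph{trace}:
\begin{equation}\label{trace}
\tau(xy)=\tau(yx)\qquad\text{for all }x,y\in R.
\end{equation}

\begin{lemma}\label{formula}
If $k>d$ then $[L;S]=0$. If $k=d$ then $[L;S]=\pm\tau(\mu(w))$.
\end{lemma}

\noindent\emph{[Proof]}
The knot crosses the collar of $D_i$ in parallel strands, one for each point of
$L\cap D_i$. In the usual diagram of a full twist, any two strands $P,Q$ cross
twice, each passing over once. Both crossings have sign
$\delta_i\epsilon(P)\epsilon(Q)$, where $\delta_i=\pm1$ is the handedness of
$D_i$. Number the strands. Changing one crossing for each pair makes the lower
numbered strand always pass over, and so undoes the twist. Making these changes
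one at a time, we get
\[
(\text{twisted strands})-(\text{untwisted strands})
=\delta_i\sum_{\{P,Q\}}\epsilon(P)\epsilon(Q)\,T_{PQ},
\]
where $T_{PQ}$ is a singular tangle with one double point, between the strands
$P$ and $Q$. Substituting this identity in all $k$ collars gives
\begin{equation}\label{expansion}
[L;S]=\pm\sum_c\Big(\prod_{P\in c}\epsilon(P)\Big)\,\nu(L_c).
\end{equation}
Here $c$ runs over the ways of choosing two distinct points of $L\cap D_i$ for
every $i$. The singular knot $L_c$ has $k$ double points, and its chords join
the chosen pairs. If $k>d$, every term is zero.

If $k=d$, multiply out $\mu(w)$, which has one factor for each intersection
point. A term that takes $X_i^2$ or a higher power from a single factor is
killed by $\tau$, since it either has a chord with adjacent ends or is not a
chord diagram at all. So the factor belonging to $P\in L\cap D_i$ may be
replaced by $1+\epsilon(P)X_i$. The terms of the resulting product that contain
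each variable twice correspond exactly to the choices $c$, and by (W) applying
$\tau$ gives the sum in (\ref{expansion}). $\Box$

\subsection{Vanishing on gropes}

\begin{lemma}\label{many}
Let $S$ be a scheme for $L$ with $|S|\geq d$. If $L$ bounds a grope of class $n$
which misses the boundaries of the disks of $S$, then $[L;S]=0$.
\end{lemma}

\noindent\emph{[Proof]}
By Lemma \ref{formula} we may assume $|S|=d$. Lemma \ref{maps}(a) and the
homomorphism (\ref{reading}) show that $w\in\Gamma_nF$. So it suffices to prove
that $\tau\circ\mu$ vanishes on $\Gamma_nF$.

For $a,b\in F$, write $\mu(a)=1+x$ and $\mu(b)=1+y$ with $x,y\in I$. Then
\begin{equation}\label{commutator}
\mu(aba^{-1}b^{-1})-1=(xy-yx)(1+x)^{-1}(1+y)^{-1}.
\end{equation}
By induction on $j$, this gives $\mu(\Gamma_jF)\subset1+I^j$. Since
$n+2>2d$, we have $I^{n+2}=0$, and hence also $I^{2n}=0$. It follows that
$g\mapsto\mu(g)-1$ is a homomorphism from $\Gamma_nF$ to the additive group of
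$R$. As $\tau(1)=0$, we need only check that $\tau$ kills (\ref{commutator})
for the generators $aba^{-1}b^{-1}$ of $\Gamma_nF$, where
$a\in\Gamma_{n-1}F$ and $b\in F$.

For these $xy-yx\in I^n$, so the last two factors of (\ref{commutator}) matter
only modulo $I^2$. The right side therefore equals
\[
(xy-yx)(1-x-y)=(xy-yx)-(xyx-yxx)-(xyy-yxy).
\]
By (\ref{trace}), $\tau$ kills each of the three differences. $\Box$

\section{The Main Theorem}

\begin{theorem}[Conant]
If a knot $K$ bounds a grope of class $n$ embedded in $\R^3$, then $K$ is
$\lceil\frac n2\rceil$-trivial. That is, every invariant of type
$\lceil\frac n2\rceil$, with values in any abelian group, agrees on $K$ and the
unknot.
\end{theorem}

\noindent\emph{[Proof]}
Type $1$ invariants are constant by (W), which settles the case $n=1$. So let
$n\geq2$, let $d$ and $\nu$ be as in Section 3, and place the grope $G$ in a
handlebody $H$ by Lemma \ref{position}. Suppose that $\nu(K)\neq0$.

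Consider the pairs $(e,S)$, with $e$ a position and $S$ admissible for $e$,
such that
\[
[e(K);S]\neq0 .
\]
The inclusion of $H$ with the empty scheme is one such pair. For any such pair,
the grope $e(G)$ misses the boundaries of the disks, so $|S|\leq d-1$ by Lemma
\ref{many}. Choose a pair with $|S|$ as large as possible.

Move I does not change $[e(K);S]$. Neither does move II, because by
(\ref{difference}) the change is an alternating sum over an admissible scheme
of $|S|+1$ disks, and by maximality all such sums vanish, in every position.
Since $2|S|\leq2d-2<n$, Lemma \ref{few} lets us use these moves to reach a
position $e'$ in which every $e'(K)_\sigma$ is unknotted. Then
\[
[e(K);S]=[e'(K);S]=0,
\]
a contradiction. Hence $\nu(K)=0$. $\Box$

\bigskip
\footnotesize
\noindent{\bf Bibliography}
\begin{itemize}
\item[{[BL]}] J. Birman and X.-S. Lin, \emph{Knot polynomials and Vassiliev's
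invariants}, Invent. Math. {\bf 111} (1993), 225--270.

\item[{[BN]}] D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology
{\bf 34} (1995), 423--472.

\item[{[C1]}] J. Conant, \emph{A knot bounding a grope of class $n$ is
$\lceil\frac n2\rceil$-trivial}, arXiv:math/9907158. Revised as
\emph{Vassiliev invariants and embedded gropes}.

\item[{[C2]}] J. Conant, \emph{On a theorem of Goussarov}, J. Knot Theory
Ramifications {\bf 12} (2003), 47--52.

\item[{[C3]}] J. Conant, \emph{Gropes and the rational lift of the Kontsevich
integral}, arXiv:math/0404270.

\item[{[CT]}] J. Conant and P. Teichner, \emph{Grope cobordism of classical
knots}, Topology {\bf 43} (2004), 119--156.

\item[{[G]}] M. Gusarov, \emph{On $n$-equivalence of knots and invariants of
finite degree}, Topology of manifolds and varieties, Adv. Soviet Math.
{\bf 18}, Amer. Math. Soc., 1994, 173--192.

\item[{[KL]}] E. Kalfagianni and X.-S. Lin, \emph{Regular Seifert surfaces and
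Vassiliev knot invariants}, preprint.

\item[{[Ku]}] G. Kuperberg, \emph{Detecting knot invertibility},
arXiv:q-alg/9712048.

\item[{[MKS]}] W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial Group
Theory}, Interscience, 1966, Chapter 5.

\item[{[MW]}] J. Mostovoy and S. Willerton, \emph{Free groups and finite type
invariants of pure braids}, arXiv:math/9909070.

\item[{[NS]}] K. Y. Ng and T. Stanford, \emph{On Gusarov's groups of knots},
Math. Proc. Cambridge Philos. Soc. {\bf 126} (1999), 63--76.

\item[{[P]}] C. D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity
of knots}, Ann. of Math. {\bf 66} (1957), 1--26.
\end{itemize}

\end{document}
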